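\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\om}{\omega^{1/d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\pt}[1]{\medskip\noindent\textbf{#1.}\ }
\newenvironment{stm}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

\title{Vanishing of principal value integrals on arbitrary surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Denef and Jacobs conjectured that the principal value integral of a multi-valued form is zero when the associated local system has no cohomology, possibly under the extra assumption that no multiplicity of the form is an integer. We prove the $p$-adic and motivic versions on all non-singular projective surfaces, under a much weaker form of that assumption and without good reduction. It is enough that the second cohomology group vanishes. We also extend the Euler characteristic criterion of Veys from rational to arbitrary surfaces.
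\end{abstract}

\maketitle

\section*{Introduction}

\pt{0.1} Let $X$ be a non-singular projective variety of dimension $n$. A non-zero rational section $\omega$ of $(\Omega^n_X)^{\otimes d}$ defines a \emph{multi-valued form} $\om$. Assume that
$$\dv\om:=\tfrac1d\dv\omega=\sum_{i\in T}(\alpha_i-1)C_i,$$
where the $C_i$ are non-singular with normal crossings, and that there are \emph{no logarithmic poles}, which means that all $\alpha_i\neq0$.

Over a $p$-adic field $k$ the integral of $|\om|$ on $X(k)$ may diverge. Analytic continuation assigns to it the \emph{principal value} $PV\int_{X(k)}|\om|$ of Langlands; see [LS] and (1.2). Over $\C$, Veys [Ve1] introduced the \emph{motivic principal value integral}
$$PV\int_X\om=L^{-n}\sum_{I\subset T}[C_I^\circ]\prod_{i\in I}\frac{L-1}{L^{\alpha_i}-1}.$$
Here $C_I^\circ$ is the set of points lying on exactly those $C_i$ with $i\in I$, brackets denote classes in the Grothendieck ring, and $L=[\mathbb A^1]$. These integrals are the contributions of exceptional divisors to residues of Igusa and motivic zeta functions [Ve2, \S3].

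\pt{0.2} The branches of $\om$ span a local system $\cL(\om)$ of rank one on $X(\C)\setminus|\dv\omega|$. Denef and Jacobs [DJ] showed that the analogous real principal value, defined when no $\alpha_i$ lies in $\Z_{\le0}$, is zero if $H^n$ of this local system is zero. They proposed the following $p$-adic statement, and Veys [Ve2] added the motivic version.

\begin{stm}{Conjecture}
If $H^i(X(\C)\setminus|\dv\omega|,\cL(\om))=0$ for all $i$, then the principal value integral of $\om$ is zero.
\end{stm}

\noindent It came with the proviso that one might have to assume all $\alpha_i\notin\Z$ and, in the $p$-adic case, good reduction.

\pt{0.3} The main theorem of [Ve2] concerns a \emph{rational} surface $X$ with a \emph{connected} normal crossings divisor $B\supset|\dv\omega|$. It says that the motivic integral is zero if $\chi(X\setminus B)\le0$. Its $p$-adic counterpart is obtained there assuming good reduction, and after a finite extension of the field. Budur, Shi and Zuo [BSZ1] proved the motivic conjecture for hyperplane arrangements, and list the theorem of Veys as the only earlier non-trivial case.

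\pt{0.4} We fix the following setting for the whole paper. The field $k$ is $\C$, or a finite extension of $\Q_p$ with an embedding into $\C$. Over $k$ we are given a non-singular projective, geometrically irreducible surface $X$, a multi-valued form $\om$ without logarithmic poles, and a reduced divisor $B\supset|\dv\omega|$. Over $\C$ the components $C_i$ of $B$ are non-singular with normal crossings; some $\alpha_i$ may equal $1$. We put $U:=X\setminus B$.

Components, fibres, rationality and cohomology always refer to the varieties over $\C$. We say that \emph{the principal value vanishes} if the motivic integral is zero and, for $p$-adic $k$, also $PV\int_{X(k)}|\om|=0$.

A \emph{resonance} is a point of some $C_i\cap C_j$ with $\alpha_i\in\Z_{>0}$ and $\alpha_j\in\Z_{<0}$. A \emph{quotient component} is a connected component of $B$ that can be contracted to a non-singular point or to a quotient singularity.

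\begin{stm}{Theorem A}
{\rm(1)} Suppose that there is no resonance. If $H^2(U,\cL(\om))=0$, then the principal value vanishes.

{\rm(2)} Allow resonances, and suppose that $H^i(U,\cL(\om))=0$ for all $i$. Then the principal value vanishes in each of the following cases: $B$ is connected; $B$ has no quotient component; $U$ is not of log general type.
\end{stm}

Part (1) proves the conjecture with the proviso $\alpha_i\notin\Z$ on every surface, with no good reduction and no field extension. It also applies whenever no $\alpha_i$ is a negative integer. So for $n=2$ the real theorem of Denef and Jacobs holds $p$-adically and motivically under the same hypotheses. The condition on resonances cannot be dropped from (1); see (4.4).

\pt{0.5} The theorem of Veys itself extends as follows.

\begin{stm}{Theorem B}
Suppose that $\chi(U)\le0$ and that $B$ has no quotient component. Then the principal value vanishes, unless

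{\rm(a)} $X$ is an abelian surface and $B=\emptyset$, or

{\rm(b)} $X$ has a fibration over a curve such that $B$ is a (possibly empty) union of fibres, and all other fibres, with their reduced structure, are non-singular curves of genus one.
\end{stm}

In particular, \emph{if $U$ is affine and $\chi(U)\le0$, then the principal value vanishes}. We recover the theorem of Veys in (4.2). The examples in (4.3) show that the exceptions and the hypothesis on quotient components are needed.

\pt{0.6} Theorem A comes from a criterion that has no side conditions. Let $B^+$ be the union of the $C_i$ with $\alpha_i\in\Z_{>0}$, and $B'$ the union of the other $C_i$. Then $\om$ is a holomorphic $2$-form on $X\setminus B'$ with coefficients in the dual $\cL$ of $\cL(\om)$. It has a class in $H^2(X\setminus B',B^+\setminus B';\cL)$, and we call it \emph{exact} if that class is zero; see (3.1).

\begin{stm}{Theorem C}
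If $\om$ is exact, then the principal value vanishes.
\end{stm}

\pt{0.7} \emph{Remarks.} (i) We do not prove the conjecture for surfaces with no proviso at all. Theorem A leaves open the case in which, simultaneously, $U$ is of log general type, there is a resonance, and $B$ is disconnected with a quotient component.

(ii) We do not use the structure theorem on which [Ve2] rests. We only contract curves, following the log minimal model program, so logarithmic poles never arise. On the minimal model we find a ruling, or a vector field that rescales $\om$.

(iii) Several ingredients have precedents. The interplay of logarithmic de Rham complexes and vanishing theorems is due to Esnault and Viehweg [EV1]. Budur, Shi and Zuo [BSZ2] use logarithmic Akizuki--Nakano vanishing to show that residue forms on divisors of a log canonical model have non-zero class; case (VI) in (3.3) is the same idea. Vector fields of non-zero trace govern the candidate pole $-3/d$ for certain plane curves in work of Bath and Veys [BV]; see also [Sa]. The study of open surfaces with $\chi\le0$ by means of the logarithmic Bogomolov--Miyaoka--Yau inequality goes back to Gurjar and Parameswaran [GP].

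\pt{0.8} In \S1 we show that rulings and torus actions force vanishing, and in \S2 we describe the minimal model. Theorems C and A are proved in \S3, and Theorem B in \S4.

\section{Rulings and torus actions}

\pt{1.1} As in [Ve2, 1.1], motivic integrals are computed after adjoining $L^{-1/d}$ to the Grothendieck ring and inverting the elements $L^{i/d}-1$, $i\ne0$. Put $\varphi(a):=(L-1)/(L^a-1)$. Since $\varphi(1)=1$, the formula in (0.1) is unchanged when components with $\alpha_i=1$ are added. We have
\begin{gather}
L-1+\varphi(a)+\varphi(-a)=0, \label{e1}\\
\varphi(a+b)\bigl(L-1+\varphi(a)+\varphi(b)\bigr)=\varphi(a)\varphi(b)\qquad(a+b\ne0). \label{e2}
\end{gather}
Throughout, normal crossings divisors have non-singular components.

\pt{1.2} Let $k$ be $p$-adic, with residue field $\mathbb F_q$. Choose an effective divisor $M=\sum m_iC_i$ over $k$ with $m_i>0$ whenever $\alpha_i<0$, and a locally constant metric on $\cO(M)$ over $X(k)$. With $1_M$ the canonical section, $\int_{X(k)}\|1_M\|^s|\om|$ converges for $\operatorname{Re}s\gg0$.

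On a small coordinate box this integral is a constant, times an exponential in $s$, times a product of integrals $\int|x|^{\alpha_i-1+sm_i}|dx|$ over balls. The balls lie in $k$, or in a quadratic extension at a crossing of two conjugate components. As all $\alpha_i\neq0$, the meromorphic continuation is regular at $s=0$, and its value there depends neither on $M$ nor on the metric. This value is $PV\int_{X(k)}|\om|$. The same definition applies to compact open subsets of $X(k)$.

\begin{stm}{1.3. Lemma}
Let $h:X\to X'$ be a birational $k$-morphism onto a non-singular projective surface on which $|\dv\omega|$ has normal crossings. Then the principal value integrals on $X$ and $X'$ are equal.
\end{stm}

\begin{proof}
This is well known; compare [Ve2, 1.5]. Over $\C$ we factor $h$ into blowing-ups. On each intermediate surface we have normal crossings, and there is no logarithmic pole because every curve appears on $X$. So \eqref{e2} gives the motivic statement. For the $p$-adic one, pull back $M$ and the metric from $X'$ and change variables.
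\end{proof}

\begin{stm}{1.4. Lemma}
Let $f:X\to C$ be a $k$-morphism onto a non-singular curve with general fibre $\PP^1$. Suppose that the horizontal part of $B$ is one section or two disjoint sections. Then the principal value vanishes.
\end{stm}

\begin{proof}
By adjunction on a general fibre, a single section has $\alpha=-1$, and two sections have $\alpha=a$ and $\alpha=-a$ for some $a\ne0$. In particular each section is defined over $k$. Put $a=1$ in the first case. Adding fibres to $B$ preserves normal crossings, so we may assume that $B$ contains all singular fibres.

Every singular fibre contains a $(-1)$-curve meeting at most one of the sections. Indeed, a $(-1)$-curve meeting both has multiplicity one in its fibre; the fibre then contains a second $(-1)$-curve, which meets neither. The Galois conjugates of such a curve are disjoint. For if two of them met, they would form a whole fibre, and a given section would meet only one of them. We can therefore contract the orbit over $k$, and the sections stay disjoint. By Lemma 1.3 and induction we may assume that $f$ is a $\PP^1$-bundle.

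Zariski locally over $C$ the surface is now a product. The sections are $t=\infty$ and, if there are two, $t=0$. We have $\om=t^a\frac{dt}t\wedge\eta$ with $\eta$ a multi-valued form on the base. Hence the motivic integral is a multiple of the left-hand side of \eqref{e1}. Likewise, over a small compact open subset of $C(k)$, the $p$-adic integral has the factor
$$PV\int_{\PP^1(k)}|t|^a\Bigl|\frac{dt}t\Bigr|=(1-q^{-1})\Bigl(1+\frac1{q^a-1}+\frac1{q^{-a}-1}\Bigr)=0.$$
\end{proof}

\begin{stm}{1.5. Lemma}
Suppose that $X$ and all $C_i$ are rational, and that $\Gm$ acts on $X$ over $k$ with $\lambda^*\omega=\lambda^w\omega$ for some $w\neq0$. Then the principal value vanishes.
\end{stm}

\begin{proof}
The $p$-adic integral is invariant under automorphisms. So it equals $|\lambda|^{w/d}$ times itself for all $\lambda\in k^\times$, and is zero.

All classes $[C_I^\circ]$ are polynomials in $L$. Thus the motivic integral is $F(L^{1/d})$ for a rational function $F$, and we show that $F=0$. Spread out $X$, $\omega$ and the action over a finitely generated ring $R\subset\C$. After enlarging $R$, the model of $X$ is obtained from $\PP^2_R$ by blowing up and down along sections. We may also assume that $\dv\omega$ is supported on a relative normal crossings model of $B$, whose components are copies of $\PP^1_R$ crossing along sections.

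By Cassels' embedding theorem [Ca], $R$ embeds into $\Z_p$ for infinitely many $p$. For such $p$, the reduction of $C_I^\circ$ has $[C^\circ_I]|_{L=p}$ rational points. As in [De], the residue disc of each of them contributes $p^{-2}\prod_{i\in I}(p-1)/(p^{\alpha_i}-1)$. So the principal value integral over $\Q_p$ equals $F(p^{1/d})$. It is zero by the first paragraph, hence $F$ has infinitely many zeros.
\end{proof}

\section{The log minimal model}

\pt{2.1} We run the minimal model program for $K_X+B$ over $k$; see [KM], [Fu], [Ta]. It yields a birational morphism $\mu:X\to Y$ onto a normal $\Q$-factorial projective surface. With
$$\Delta:=\mu_*B,\qquad P:=K_Y+\Delta,$$
one of the following holds: $P$ is nef, and then semi-ample by abundance; or $-P$ is relatively ample for a fibration onto a curve; or $-P$ is ample and $Y$ has Picard number one over $k$. The surface $U$ is of log general type exactly when $P$ is nef and big.

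The pair $(Y,\Delta)$ is dlt. Thus $Y$ has quotient singularities, the components of $\Delta$ are non-singular, and they cross normally at non-singular points of $Y$. At a singular point of $Y$ on $\Delta$, the pair is a cyclic quotient of $(\C^2,\{x=0\})$.

Let $X_0\to Y$ be the minimal resolution, and $B_0$ the union of its exceptional curves and the strict transform of $\Delta$. Then $B_0$ has normal crossings and $\mu$ factors through $X_0$. So $(X_0,B_0,\om)$ is again as in (0.4), and it has the same principal value integrals by Lemma 1.3.

Put $A:=\mu_*\sum\alpha_iC_i$, and write $A=A_+-A_-$ with $A_\pm$ effective and without common components. Then $P\sim_\Q A$. Since there are no logarithmic poles, \emph{the support of $A$ is all of $\Delta$}. For a curve $E\subset X$ put $\alpha_E:=1+\ord_E\om$, and let $a_E\ge0$ be its log discrepancy for $(Y,\Delta)$. Using $\dv\om$ as canonical divisor we get
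\begin{equation}\label{e3}
\alpha_E=a_E+\ord_E\mu^*A .
\end{equation}
Log discrepancies of contracted curves increase strictly during the program. Hence, if $E$ is contracted by $\mu$,
\begin{equation}\label{e4}
a_E>0\ \text{ when }E\subset B,\qquad a_E>1\ \text{ when }E\not\subset B.
\end{equation}

\pt{2.2} We use four standard facts.

\emph{Adjunction} [Ko2, \S4.1]. Let $\Gamma\subset Y$ be a reduced curve with no component in $\Delta$, and $\tilde\Gamma$ its normalization. Then
$$(P+\Gamma)\cdot\Gamma=\deg K_{\tilde\Gamma}+\deg\Diff$$
for an effective $\Q$-divisor $\Diff$ on $\tilde\Gamma$. Its coefficients are at least $1$ at points over $\Delta$, and at least $1/2$ at points over singularities of $Y$. Over the non-singular locus of $Y$ it is the conductor plus the pull-back of $\Delta$. For a component $\Gamma$ of $\Delta$ the same holds with $\Delta-\Gamma$ in place of $\Delta$.

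\emph{Connectedness.} An effective nef and big divisor has connected support, by the Hodge index theorem.

\emph{Kawamata--Viehweg vanishing.} If $(Y,\Theta)$ is klt and $G$ is a Weil divisor with $G-K_Y-\Theta$ nef and big, then $H^i(Y,\cO(G))=0$ for $i>0$. We also use the relative version.

\emph{The Bogomolov--Miyaoka--Yau inequality} [Mi], [La]. If $P$ is nef and $Y\setminus\Delta$ is non-singular, then $P^2\le3\chi(Y\setminus\Delta)$.

\pt{2.3} Let $S$ be the finite set of points of $Y\setminus\Delta$ over which $\mu$ is not an isomorphism. A curve $E$ over $y\in S$ has $\alpha_E=a_E$, so $E\subset B$ by \eqref{e4}. Thus $\mu^{-1}(y)$ is a quotient component of $B$. We consider $V:=Y\setminus(\Delta\cup S)$ as an open subset of $U$.

The local system $\cL(\om)$ has finite monodromy, so its dual $\cL$ is its complex conjugate and has the same Betti numbers. We call $\cL$ \emph{acyclic} if it has no cohomology. By Poincar\'e duality it then has no cohomology with compact support either.

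\begin{stm}{Lemma}
{\rm(1)} If $B$ has no quotient component, then $S=\emptyset$ and $U=Y\setminus\Delta$.

{\rm(2)} If $\cL$ is acyclic on $U$, then it is acyclic on $V$, and $S$ contains no non-singular point and no Du Val point of $Y$.
\end{stm}

\begin{proof}
Over $\C$ we factor $\mu$ into contractions $Y_i\to Y_{i+1}$ of single curves $\Gamma$ with $(K_{Y_i}+\Delta_i)\cdot\Gamma<0$. The pairs $(Y_i,\Delta_i)$ are dlt and satisfy \eqref{e3} and \eqref{e4}. Define $S_i$ and $V_i$ as above; the first $V_i$ is $U$. If $\Gamma\subset\Delta_i$, then $V_{i+1}=V_i$.

Suppose that $\Gamma\not\subset\Delta_i$, so that $V_{i+1}=V_i\setminus\Gamma$ and $\alpha_\Gamma=1$. Curves over $S_{i+1}$ lie in $B$, so $\Gamma$ is mapped into $\Delta_{i+1}$ and meets $\Delta_i$. As $K_{Y_i}\cdot\Gamma<0$ and $\Gamma^2<0$, its strict transform $\Gamma'$ on the minimal resolution of $Y_i$ is a $(-1)$-curve. By adjunction $\deg\Diff<2$. So exactly one point of $\Gamma'$ lies over $\Delta_i$, and at most one other point lies over a singularity of $Y_i$.

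The minimal resolution of $Y_i$ dominates that of $Y_{i+1}$. Hence $\Gamma'$, the exceptional curves and the strict transform of $\Delta_i$ together have normal crossings. At each of the one or two points above, $\Gamma'$ therefore meets a single further curve of this configuration, transversally.

If there were only one such curve $E$, we would get $-1=K\cdot\Gamma'=\alpha_E-1$, a logarithmic pole. So there is a second curve $E'$, lying over a singular point in $S_i$, and $\alpha_E+\alpha_{E'}=1$. Now $\alpha_{E'}$ is a log discrepancy on the minimal resolution of a quotient singularity, so $0<\alpha_{E'}\le1$. Since $\alpha_E\neq0$, we obtain $0<\alpha_{E'}<1$.

In (1) all $S_i$ are empty. So no such $\Gamma$ exists, and $V=U$.

For (2) suppose inductively that $\cL$ is acyclic on $V_i$, and let $y\in S_i$. If $\cL$ were trivial on a punctured neighbourhood of $y$, it would extend to $V_i\cup\{y\}$. The exact sequence
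$$H^0_c(V_i\cup\{y\},\cL)\to\C\to H^1_c(V_i,\cL)=0$$
would then give a non-zero section on $V_i$, which is impossible. So $y$ is neither non-singular nor Du Val. Consequently, if $\Gamma\not\subset\Delta_i$, then $\Gamma\cap V_i\cong\C^*$. On this curve $\cL$ has monodromy $\exp(\pm2\pi\sqrt{-1}\,\alpha_{E'})\ne1$, so it is acyclic there. By the Gysin sequence $\cL$ is acyclic on $V_{i+1}$.
\end{proof}

\begin{stm}{2.4. Proposition}
One of the following holds, where $\pi:Y\to C$ denotes a fibration over $k$ onto a non-singular curve.

{\rm(I)} There is a $\pi$ with general fibre $\PP^1$ for which the horizontal part of $\Delta$ is one section or two disjoint sections.

{\rm(II)} We have $\Delta\ne0$, each of $A_+$ and $A_-$ is either zero or nef and big, and either $-P$ is ample or $P\equiv0$.

{\rm(III)} We have $\Delta=0$ and $K_Y\equiv0$.

{\rm(IV)} We have $P\sim_\Q\pi^*H$ with $H$ ample, and the general fibre is $\PP^1$. The horizontal part of $\Delta$ consists of two sections with opposite coefficients in $A$, which meet in some point $y$. The fibre through $y$ is a reduced $\PP^1$ in the non-singular locus of $Y$, and it meets $\Delta$ only in $y$.

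{\rm(V)} We have $P\sim_\Q\pi^*H$ with $H$ ample, the general fibre has genus one, and $\Delta$ is vertical.

{\rm(VI)} $P$ is nef and big.
\end{stm}

\begin{proof}
Let $-P$ be relatively ample for a fibration with general fibre $F$. Then $F\cong\PP^1$ and $\Delta\cdot F\le1$. Also $A\cdot F=P\cdot F\ne0$, so $\Delta\cdot F=1$ and we have (I). If $-P$ is ample and the Picard number over $k$ is one, then $A\ne0$ and every non-zero effective divisor over $k$ is ample. This gives (II). From now on $P$ is semi-ample; if it is big we have (VI).

Suppose that $P\sim_\Q\pi^*H$ with $H$ ample on a curve. From $P\cdot F=0$ we get (V), or else $F\cong\PP^1$ and $\Delta\cdot F=2$. In the latter case $A\cdot F=0$ excludes an irreducible bisection, so there are two sections with opposite coefficients. If they are disjoint we have (I).

Otherwise they meet in a non-singular point $y$, where $\pi$ is smooth. The component $\Gamma$ of the fibre through $y$ has multiplicity one, is transversal to both sections, and is not in $\Delta$. Adjunction gives $\Gamma^2=\deg K_{\tilde\Gamma}+\deg\Diff$, and $y$ contributes $2$ to $\Diff$. As $\Gamma^2\le0$, we find that $\Gamma^2=0$, $\tilde\Gamma\cong\PP^1$ and $\Diff=2y$. This is (IV).

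Finally suppose that $P\equiv0$. If $\Delta=0$ we have (III). Otherwise $A_+\equiv A_-$ are both non-zero, and they are nef because they have no common component. If $A_+\cdot A_->0$ we have (II).

So let $A_+$ and $A_-$ be disjoint, and put $R:=A_++A_-$. For small $\varepsilon>0$ the pair $(Y,\Delta-\varepsilon R)$ is klt, with log canonical divisor $\equiv-\varepsilon R$. We contract a negative extremal ray over $k$. A curve $\Gamma$ in a fibre of this contraction has $A_+\cdot\Gamma=A_-\cdot\Gamma>0$. So it is not in $\Delta$ and meets $\Delta$ at least twice, and adjunction gives $\Gamma^2\ge0$. Hence the contraction is not birational. Its image is not a point, since $A_+$ and $A_-$ are disjoint. It is thus a fibration with general fibre $F\cong\PP^1$. As $\Delta\cdot F=2$ and $F$ meets both $A_+$ and $A_-$, we have (I).
\end{proof}

\pt{2.5} \emph{In case {\rm(I)} the principal value vanishes}, by Lemma 1.4 applied to $\pi\circ\mu$. For case (II) we define the divergence of a rational vector field $v$ by
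$$d(\iota_v\om)=(\Div v)\,\om .$$

\begin{stm}{Lemma}
In case {\rm(II)} the surface $Y$ and the components of $\Delta$ are rational, $\Delta$ is connected, and $H^1(Y,\cO(-P))=0$. If moreover $Y_\C$ carries a vector field $v$, tangent to $\Delta$, with $\Div v=1$, then the principal value vanishes.
\end{stm}

\begin{proof}
The divisor $R=A_++A_-$ is nef and big with support $\Delta$. So $\Delta$ is connected, and $(Y,\Delta-\varepsilon R)$ is klt for small $\varepsilon>0$. Both $-P+\varepsilon R$ and $-2P+\varepsilon R$ are nef and big, whence
$$H^1(Y,\cO_Y)=H^1(Y,\cO(-P))=0.$$
Since $-K_Y=-P+\Delta$ is big and $Y$ has rational singularities, Castelnuovo's criterion shows that $Y$ is rational.

A component $\Gamma$ of $\Delta$ satisfies $\deg K_\Gamma+\deg\Diff=P\cdot\Gamma\le0$. The inequality is strict if $-P$ is ample. If $P\equiv0$, then $\Delta$ is reducible and connected, so $\Diff\neq0$. In both cases $\Gamma$ is rational.

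The group $G=\Aut^0(Y,\Delta)$ is defined over $k$, and it is linear because $H^1(Y,\cO_Y)=0$. It preserves $\dv\omega$, so it acts on $\omega$ through a character $\psi$ defined over $k$. The field $v$ lies in the Lie algebra of $G_\C$, and $\Div v\neq0$ shows that $\psi\ne1$. Then $\psi$ is non-trivial on a maximal $k$-torus of $G$. Take a cocharacter of this torus on which $\psi$ is non-trivial, and sum its Galois conjugates. This gives a $k$-action of $\Gm$ under which $\omega$ has non-zero weight. The action lifts to $X_0$, all components of $B_0$ are rational, and Lemma 1.5 applies.
\end{proof}

\section{Exact forms}

\pt{3.1} We view $\om$ as a section of $\Omega^2_U\otimes\cL$. Let $D\supset B$ be a normal crossings divisor, and choose $r_E\in\alpha_E+\Z$ for each component $E$ of $D$. We extend $\cO\otimes\cL$ from $X\setminus D$ to the line bundle $\mathcal M(r)$ on $X$ that is generated locally by $\prod x_E^{r_E}$, where $x_E$ is an equation of $E$. Exterior differentiation defines the complex
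$$\cC(D,r):=\Omega_X^\bullet(\log D)\otimes\mathcal M(r).$$
Put $Z:=\sum(\alpha_E-r_E)E$. Contraction with $\om$ identifies $\cC(D,r)$ with
\begin{equation}\label{e5}
\cO(Z-K_X-D)\longrightarrow T_X(-\log D)(Z)\overset{\Div}{\longrightarrow}\cO(Z),
\end{equation}
and $\om$ with the section $1$ of $\cO(Z)$. This complex is algebraic. By GAGA its hypercohomology can be computed in the Zariski or in the analytic topology.

Put $\cC:=\cC(B,\alpha)$. We call $\om$ \emph{exact} if its class in $\HH^2(X,\cC)$ is zero.

Let $j:U\to X$ be the inclusion. Let $B^+$ and $B^-$ be the unions of the $C_i$ with $\alpha_i\in\Z_{>0}$ and $\alpha_i\in\Z_{<0}$, respectively. The operator $x\partial_x$ is bijective on $x^\alpha\C\{x\}$ unless $\alpha\in\Z_{\le0}$. This gives the usual local description [EV1]: the complex $\cC$ has no cohomology at points of $B^+$, the map $\cC\to Rj_*\cL$ is a quasi-isomorphism elsewhere, and $Rj_*\cL$ is zero along every $C_i$ with $\alpha_i\notin\Z$. So there is a distinguished triangle
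\begin{equation}\label{e6}
\cC\longrightarrow Rj_*\cL\longrightarrow(Rj_*\cL)|_{B^+}\longrightarrow .
\end{equation}
In other words, $\cC$ is the extension of $\cL$ by zero across $B^+$ and by derived direct image across the other components, taken in either order. Thus $\HH^2(X,\cC)$ is the relative cohomology group of (0.6). Up to a shift, the Verdier dual of $\cC$ has the same description with $\cL^\vee$ and $B^-$ in place of $\cL$ and $B^+$ [EV1, Appendix A].

\begin{stm}{3.2. Lemma}
We have $\HH^2(X,\cC)=0$ in each of the following cases.

{\rm(1)} There is no resonance and $H^2(U,\cL)=0$.

{\rm(2)} The local system $\cL$ is acyclic on $U$, and no connected component of $B^+$ or of $B^-$ has a neighbourhood $W$ such that $\cL$ is trivial on $W\cap U$.
\end{stm}

\begin{proof}
(1) Since $B^+\cap B^-=\emptyset$, the complex $(Rj_*\cL)|_{B^+}$ is a direct summand of $(Rj_*\cL)|_B$. Poincar\'e duality gives $H^2_c(U,\cL)=0$. So $H^1(U,\cL)$ maps onto $\HH^1(B,Rj_*\cL)$, and hence onto $\HH^1(B^+,Rj_*\cL)$. By \eqref{e6}, $\HH^2(X,\cC)$ injects into $H^2(U,\cL)=0$.

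(2) By \eqref{e6} we have $\HH^0(X,\cC)=0$ and $\HH^1(X,\cC)=H^0(B^+,j_*\cL)=0$. The same argument for the dual complex gives $\HH^4(X,\cC)=\HH^3(X,\cC)=0$. The stalks of $\cC$ along $B$ have Euler characteristic zero, so $\chi(X,\cC)=\chi(U,\cL)=0$. Hence $\HH^2(X,\cC)=0$.
\end{proof}

\pt{3.3} \emph{Proof of Theorem C.} Assume that $\om$ is exact. We first pass to a complex adapted to the minimal model, and then go through the cases of Proposition 2.4. Case (I) was settled in (2.5).

Let $D$ be the union of $B$ and the exceptional curves of $\mu$. It has normal crossings, because $X$ is obtained from $(X_0,B_0)$ by blowing up points. Put
$$r_E:=\alpha_E-\lfloor a_E\rfloor,\qquad \cC':=\cC(D,r).$$
We have $r_E\le\alpha_E$ for $E\subset B$, and $r_E\le0$ for the other components of $D$ by \eqref{e4}. So $\cC$ is a subcomplex of $\cC'$, and the class of $\om$ is zero in $\HH^2(X,\cC')$.

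Now $Z=\sum\lfloor a_E\rfloor E$ is $\mu$-exceptional. From $K_X+D=\mu^*P+\sum_{E\subset D}a_EE$ we see that the first term of \eqref{e5} is $\cO(-N)$, where
$$N:=\lceil\mu^*P\rceil=\mu^*P+\sum_{E\subset D}\{a_E\}E .$$
Let $W\subset Y$ be Zariski open. Since $Y$ is normal, a section of the middle term of \eqref{e5} over $\mu^{-1}W$ is a regular vector field on $W$, tangent to $\Delta$. In the spectral sequence $E_1^{pq}=H^q(\mu^{-1}W,\cC'^p)$, the element $1\in E_1^{2,0}$ can only be killed from $E_1^{1,0}$ or from $E_2^{0,1}$. This proves the following.

\smallskip
$(*)$ \emph{If $H^1(\mu^{-1}W,\cO(-N))=0$, then $\cC'^1$ has a section $v$ over $\mu^{-1}W$ with $\Div v=1$.}

\medskip\noindent\textsc{Case (II).}
Relative Kawamata--Viehweg vanishing gives $R^1\mu_*\cO(K_X+N)=0$. The divisor $K_X+N-\mu^*(K_Y+P)$ is exceptional, and its coefficients are $>-1$ because $Y$ is klt. Hence $\mu_*\cO(K_X+N)=\cO(K_Y+P)$. By Serre duality on $X$ and on $Y$,
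$$H^1(X,\cO(-N))^\vee\cong H^1(Y,\cO(K_Y+P))\cong H^1(Y,\cO(-P))^\vee ,$$
and this is zero by Lemma 2.5. By $(*)$ and the second part of that lemma, the principal value vanishes.

\smallskip
We show that the remaining four cases do not occur.

\medskip\noindent\textsc{Case (III).}
Here $A=0$, so $r_E=\{a_E\}\in[0,1)$ by \eqref{e3}. Thus $\mathcal M(r)$ is the canonical extension of a local system of finite order, and the spectral sequence of $\cC'$ on $X$ degenerates at $E_1$ [EV2, 3.2]. So the non-zero section $\om$ has non-zero class, a contradiction.

\medskip\noindent\textsc{Case (IV).}
Over a small affine neighbourhood $C'$ of $\pi(y)$ we have $W:=\pi^{-1}C'\cong C'\times\PP^1$, and $\cO(P)$ is trivial on $W$. So $H^1(\mu^{-1}W,\cO(-N))=H^1(W,\cO_W)=0$. By $(*)$ there is a vector field $v$ on $W$, tangent to $\Delta$, with $\Div v=1$.

Choose coordinates at $y$ such that the two sections are $x_1=0$ and $x_2=0$. Then
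$$v=c_1x_1\partial_1+c_2x_2\partial_2,\qquad \om=u\,x_1^{a}x_2^{-a}\,\frac{dx_1}{x_1}\wedge\frac{dx_2}{x_2},$$
with holomorphic $c_1,c_2$ and a unit $u$. Therefore $(\Div v)(y)=a\,(c_1(y)-c_2(y))$.

The fibres are complete and connected, so $v$ projects to a vector field on $C'$. That field vanishes at $\pi(y)$, so $v$ is tangent to the fibre through $y$. The linear part of $v$ at $y$ thus preserves three distinct lines and is scalar. Then $c_1(y)=c_2(y)$, contradicting $\Div v=1$.

\medskip\noindent\textsc{Case (V).}
Put $f:=\pi\circ\mu$. The divisor $N$ is $\Q$-linearly equivalent to the sum of $f^*H$, with $H$ ample, and a normal crossings divisor with coefficients in $[0,1)$. For such $N$, Koll\'ar's theorem [Ko1, Chapter 10] says that the sheaves $R^if_*\cO(K_X+N)$ are torsion free and have no $H^1$. By relative duality
$$R^1f_*\cO(-N)\cong\mathcal Hom(f_*\cO(K_X+N),\Omega^1_C),$$
and by Serre duality on $C$ this sheaf has no global sections. Hence
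$$H^1(X,\cO(-N))=H^1(C,f_*\cO(-N)).$$

Cover $C$ by two affine open sets $W_1,W_2$, and take an affine cover of $X$ refining $\{f^{-1}W_1,f^{-1}W_2\}$. Exactness gives sections $v_a$ of $\cC'^1$ and a \v Cech cocycle $(g_{ab})$ of $\cC'^0=\cO(-N)$ with
$$\Div v_a=1,\qquad \iota_{v_a-v_b}\om=dg_{ab}.$$
We may change $(g_{ab})$ by a coboundary if we adjust the $v_a$. So we may assume that it comes from a single section $g$ over $f^{-1}(W_1\cap W_2)$. The $v_a$ then glue to vector fields $v_i$ on $\pi^{-1}W_i$, tangent to $\Delta$, with $\Div v_i=1$ and $\iota_{v_1-v_2}\om=dg$.

A general fibre is complete and misses $D$, so the regular function $g^d$ is constant on it. Hence $v_1-v_2$ is vertical, and the projections of $v_1$ and $v_2$ glue to a regular vector field $w$ on $C$. If $w=0$, then $v_1$ acts by translations on the general fibres. It then preserves $\om$, contradicting $\Div v_1=1$.

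So $w\ne0$, and the complement $C^\circ$ of its zeros is an elliptic curve, $\mathbb A^1$ or $\Gm$. The flows of the $v_i$ make $(Y,\Delta)$ analytically locally trivial over $C^\circ$. Thus $Y^\circ:=\pi^{-1}C^\circ$ misses $\Delta$, and it is a smooth projective family of mutually isomorphic curves of genus one. A polarized curve of genus one has finitely many automorphisms, so this family becomes a product over a finite \'etale cover of $C^\circ$. Hence $Y^\circ$ has logarithmic Kodaira dimension at most $0$.

On the other hand $(Y,\Delta)$ is log canonical, so the sections of multiples of $P$ are logarithmic pluricanonical forms on $Y^\circ$. As $P$ has Iitaka dimension $1$, this is a contradiction.

\medskip\noindent\textsc{Case (VI).}
Kawamata--Viehweg vanishing and Serre duality give $H^1(X,\cO(-N))=0$. By $(*)$ the sheaf $\Omega^1_X(\log D)(-N)$ has a non-zero section. But $N$ is big, while by the Bogomolov--Sommese theorem [EV2, 6.9] an invertible subsheaf of $\Omega^1_X(\log D)$ has Iitaka dimension at most $1$. \qed

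\pt{3.4} \emph{Proof of Theorem A.} Part (1) follows from Lemma 3.2(1) and Theorem C.

For (2) let $\cL$ be acyclic on $U$. Then $\chi(U)=0$ and $\cL$ is non-trivial. If $B$ is connected and is itself a quotient component, then the $\alpha_i$ are log discrepancies over a klt point. They are all positive, and (1) applies. If $B$ has no quotient component, then $U=Y\setminus\Delta$ by Lemma 2.3(1), and the inequality $P^2\le3\chi(U)$ excludes case (VI). It therefore suffices to treat the cases (I)--(V), with no condition on $B$. Case (I) was settled in (2.5).

By Lemma 2.3(2) we have $X_0\setminus B_0=V$, and $\cL$ is acyclic there. So we may replace $(X,B)$ by $(X_0,B_0)$, and $\mu$ by the minimal resolution. By Theorem C it is enough to verify one of the two conditions of Lemma 3.2.

Since $Y\setminus\Delta$ has no Du Val points, we now have $0\le a_E<1$ for all $E\subset B$. By \eqref{e3}, an integral $\alpha_E$ then has the same sign as $\ord_E\mu^*A$. Also $\mu^*A_+$ and $\mu^*A_-$ have no common component, because components of $\Delta$ meet only at non-singular points. Hence $B^\pm$ consists exactly of the components of $\mu^*A_\pm$ with integral $\alpha_E$.

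In case (III) we have $A=0$. In case (V) the divisor $A$ is vertical and numerically trivial on all fibre components, so it is a combination of whole fibres by Zariski's lemma. In both cases $A_+$ and $A_-$ are disjoint, so there is no resonance.

In cases (II) and (IV), suppose that $\cL$ is trivial near a connected component $\Sigma$ of $B^\pm$. Then every component of $B$ meeting $\Sigma$ has integral $\alpha_E$. So $\Sigma$ is a connected component of $|\mu^*A_\pm|$.

In case (II) it follows that $\Sigma$ is the support of a nef and big divisor. Let $e>1$ be the order of $\cL$, and normalize $X$ in the corresponding connected cyclic cover of $U$. The inverse image of $\Sigma$ has $e$ connected components. It also supports a nef and big divisor, contradicting (2.2).

In case (IV) we have $A_+\cdot\Gamma=A_-\cdot\Gamma\ge0$ for all vertical curves $\Gamma$. By Zariski's lemma a vertical connected component of $|A_\pm|$ would be a whole fibre, and would then meet the section contained in $|A_\pm|$. So $|A_\pm|$ is connected, and $\Sigma$ contains a section. Over a small Zariski open set $C'\subset C$ the surface $U$ is $C'\times\Gm$, and its fundamental group is generated by loops close to that section. Hence $\cL$ is trivial, a contradiction. \qed

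\section{Non-positive Euler characteristic}

\pt{4.1} \emph{Proof of Theorem B.} By Lemma 2.3(1) we have $U=Y\setminus\Delta$ and $B=\mu^{-1}\Delta$. Case (I) of Proposition 2.4 was settled in (2.5), and case (VI) contradicts $P^2\le3\chi(U)$. In case (III) we have $B=\emptyset$, $K_X\equiv0$ and $\chi(X)\le0$. So $X$ is abelian or bielliptic, and we are in (a) or (b).

\medskip\noindent\textsc{Cases (IV) and (V).}
Put $U_c:=U\cap\pi^{-1}(c)$. For general $c$ we have $\chi(U_c)=0$, so $\chi(U)=\sum_c\chi(U_c)$. Suppose that $U_c\neq\emptyset$, and let $\Gamma$ be its reduced closure. A point $x$ of $\Gamma\cap U$ with $b_x$ branches and delta invariant $\delta_x$ has Milnor number $m_x=2\delta_x-b_x+1$. Since $P\cdot\Gamma=0$, adjunction gives $\Gamma^2\ge-\chi(U_c)+\sum_xm_x$. Thus
$$\chi(U_c)\ge-\Gamma^2+\sum_xm_x\ge0 .$$
As $\chi(U)\le0$, equality holds throughout, for all $c$.

This excludes (IV), where $U_{\pi(y)}\cong\mathbb A^1$. In case (V), $\Gamma^2=0$ shows that $\Gamma$ is the support of the whole fibre. It then misses the vertical divisor $\Delta$, and it is non-singular with Euler characteristic zero. This is (b).

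\medskip\noindent\textsc{Case (II).}
We work over $\C$ and construct the vector field required in Lemma 2.5. We use the following case of [BMSZ, Theorem 1.2]. Let $(Y',\Theta)$ be a $\Q$-factorial projective log canonical surface pair with $-(K_{Y'}+\Theta)$ nef. If the coefficients of $\Theta$ add up to more than $\rho(Y')+1$, where $\rho$ is the Picard number, then $Y'$ is toric and the components of coefficient $1$ are torus invariant.

Suppose first that $-P$ is ample. By adjunction each component of $\Delta$ meets the others in at most one point. So $\Delta$ is one $\PP^1$, or two of them meeting once. From $2+\rho(Y)-\chi(\Delta)=\chi(U)\le0$ we find that there are two components and that $\rho(Y)=1$. Apply the criterion to $\Delta$ plus a small multiple of a general very ample curve. It shows that $\tilde Y:=Y$ is toric, with $\tilde\Delta:=\Delta$ invariant.

Suppose next that $P\equiv0$. Then $P$ is a torsion class. Let $\tilde Y\to Y$ be the associated cyclic cover, which is \'etale in codimension one, and $\tilde\Delta$ the inverse image of $\Delta$. All singular points of $Y$ lie on $\Delta$, and $P$ generates their local class groups. So $\tilde Y$ is non-singular, and $\tilde\Delta$ is an anticanonical curve with normal crossings.

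This curve is reducible and supports a nef and big divisor. By adjunction it is a cycle of rational curves, and $\tilde Y$ is rational as in Lemma 2.5. Since $\chi(\tilde Y\setminus\tilde\Delta)\le0$, the number of components is
$$\chi(\tilde\Delta)\ge\chi(\tilde Y)=\rho(\tilde Y)+2 .$$
So again $\tilde Y$ is toric and $\tilde\Delta$ is invariant.

In both situations $\omega$ has no zeros or poles on the torus of $\tilde Y$. There it equals $c\,x^m(\frac{dx_1}{x_1}\wedge\frac{dx_2}{x_2})^{\otimes d}$ for a character $x^m$, and $m\neq0$ because there are no logarithmic poles along $\tilde\Delta$. Hence some torus invariant vector field has divergence $1$. Its average over the Galois group of $\tilde Y\to Y$ still has divergence $1$, and descends to a vector field on $Y$ tangent to $\Delta$. \qed

\pt{4.2} \emph{Remark.} Theorem B contains the main theorem of [Ve2], and gives its $p$-adic version without good reduction or field extension. Indeed, let $X$ be rational, $B$ connected and $\chi(U)\le0$; then $B\neq\emptyset$.

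If $B$ were a quotient component, it would be a tree of at most $b_2(X)-1$ rational curves, which gives $\chi(U)\ge2$. In case (b) the base would be $\PP^1$ and $B$ a single fibre. The monodromy on $H^1$ of a general fibre would be trivial around all other fibres, and hence trivial. The invariant cycle theorem would then give $b_1(X)\ge2$.

\pt{4.3} \emph{Examples.} If all $\alpha_i>0$, the motivic integral is non-zero, since its Hodge specialization tends to $1$ for $u=v\to\infty$. This applies to abelian surfaces and to the following cases.

(i) Let $C$ be hyperelliptic of genus $g\ge2$, let $\eta$ be a holomorphic form on $C$ with a single zero, and let $E$ be an elliptic curve. Take $X=C\times E$ and $\omega=\eta\wedge dz$. Then $B=|\dv\omega|$ is connected and $\chi(U)=0$.

(ii) Let $X$ be the rational elliptic surface of the Hesse pencil, and $B$ the union of its four singular fibres. Since $4K_X\sim-B$, there is a form $\omega^{1/4}$ with all $\alpha_i=3/4$. Here $\chi(U)=0$.

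(iii) Let $E$ be the elliptic curve with an automorphism of order $3$ fixing the origin, and let $X$ be the minimal resolution of the diagonal quotient of $E\times E$. The form $dz_1\wedge dz_2$ has $\alpha_i=2/3$ on nine disjoint $(-3)$-curves, and their complement has $\chi(U)=-3$.

So exception (b) is needed even for connected $B$, and even for rational $X$. By (iii), quotient components cannot be allowed in Theorem B.

\pt{4.4} \emph{Example.} We show that Theorem A(1) fails in the presence of resonances. Take four general lines $C_1,\dots,C_4$ in $\PP^2$ and a rational $2$-form $\omega$ (so $d=1$) with
$$(\alpha_1,\alpha_2,\alpha_3,\alpha_4)=(5,2,-5,-1).$$
It exists because $\sum(\alpha_i-1)=-3$. Blow up four times over $C_1\cap C_4$, each time on the strict transform of $C_4$; the exceptional curves have $\alpha=4,3,2,1$. Blow up three times over $C_2\cap C_3$, each time on the strict transform of $C_2$; this gives $\alpha=-3,-1,1$. Finally blow up $C_2\cap C_4$, which gives $\alpha=1$.

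On the resulting surface $X$ there are no logarithmic poles, $b_2(X)=9$, and $B=|\dv\omega|$ is a tree of nine rational curves. A relation between their classes would come from a monomial in the equations of the lines, with exponents $n_i$ satisfying
$$n_1+n_2+n_3+n_4=n_1+4n_4=3n_2+n_3=n_2+n_4=0 .$$
This forces all $n_i=0$. So the nine classes form a basis of $H^2(X,\Q)$, and $H^i(U,\C)=0$ for all $i>0$. As $\cL(\omega)$ is trivial, we have $H^2(U,\cL(\omega))=0$.

By Lemma 1.3 we can compute the motivic integral on $\PP^2$. Its Euler characteristic specialization [Ve2, 1.1] is
$$1-\sum_i\frac1{\alpha_i}+\sum_{i<j}\frac1{\alpha_i\alpha_j}=\frac{24}{25}\neq0 .$$
The only resonance on $X$ is the point $C_1\cap C_3$.

\end{document}
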